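\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title[Two generic quadrics in the exterior algebra]
{Two generic quadrics in the exterior algebra and restricted paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hilbert series of the exterior algebra modulo two generic
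quadrics. Its coefficients count lattice paths in a strip, as conjectured by
Crispin Qui\~nonez, Lundqvist and Nenashev. We realize the quotient as a space
of coinvariants for $U_q(\slth)$ at $q=\sqrt{-1}$, and bound its dimension from
below by passing to generic $q$. The argument applies to arbitrary powers of the
two quadrics, and to divided powers in every characteristic, and it yields a
monomial basis. Over $\C$ we also find exactly which pairs of quadrics have the
generic Hilbert series, and we obtain the Betti numbers of the associated
two-step nilpotent Lie algebras.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fr\"oberg's conjecture \cite{Fr} predicts that generic forms in a polynomial
ring have no syzygies other than the Koszul ones, until the quotient vanishes.
The parallel question for the exterior algebra was taken up by
Moreno-Soc\'{\i}as and Snellman \cite{MS}. For one form of even degree the
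analogous prediction is correct in characteristic zero, by the hard Lefschetz
theorem. For two quadrics it is already wrong. In five variables the quotient
has the Hilbert series $1+5t+8t^2+t^3$, whereas the prediction is $1+5t+8t^2$
\cite{FL}. Crispin Qui\~nonez, Lundqvist and Nenashev \cite{CLN} conjectured
that the true coefficients count lattice paths in a rectangle. They proved that
these numbers are upper bounds, and that a majority of them are attained. They
also conjectured the same series for the algebra
$\C[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$ modulo the squares of two generic linear
forms. That commutative quotient is related to the Verlinde formula \cite{SX},
and the conjecture about it was recently proved by Boij and Lundqvist
\cite[Section 5]{BL}. In this paper we prove the conjecture for the exterior
algebra, together with its extension to all powers of the two quadrics.

We now state the results. Let $\Lambda_n=\bigoplus_l\Lambda_n^l$ be the exterior
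algebra on $x_1,\dots,x_n$, for the moment over $\C$. To a subset
$S=\{s_1<\dots<s_l\}$ of $\{1,\dots,n\}$ we attach the monomial
$x_S=x_{s_1}\cdots x_{s_l}$ and the path with heights
\begin{equation}\label{eq:height}
h_j=j-2\,\#\bigl(S\cap\{1,\dots,j\}\bigr)\qquad(0\le j\le n).
\end{equation}
The path runs from $0$ to $m=n-2l$. Fix $a,b\ge1$. We show that, for generic
$f,g\in\Lambda_n^2$, the monomials $x_S$ whose paths satisfy
\begin{equation}\label{eq:strip}
-2a<h_j<m+2b\qquad(0\le j\le n)
\end{equation}
form a basis of the degree $l$ part of $\Lambda_n/(f^a,g^b)$. The case $a=b=1$
contains the conjecture of \cite{CLN}. If the powers are replaced by divided
powers, the same statement holds over every infinite field.

The result can be compared with the Koszul prediction as follows. Put
\begin{equation}\label{eq:kappa}
\sum_{l}\kappa(l)\,t^l=(1+t)^n(1-t^{2a})(1-t^{2b}),\qquad r=m+2a+2b.
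\end{equation}
The quotient vanishes in degree $l$ if $m\le-2\min(a,b)$. Otherwise
\begin{equation}\label{eq:main}
\dim\bigl(\Lambda_n/(f^a,g^b)\bigr)_l=\kappa(l)+\kappa(l-r)+\kappa(l-2r)+\cdots .
\end{equation}
The first term is the Koszul prediction. The other terms, which are absent for
$3l<n+2a+2b$, account for the unexpected syzygies.

For $a=b=1$ and over $\C$, we make the word `generic' precise. We prove that
$\Lambda_n/(f,g)$ has the generic Hilbert series if and only if
\[
\operatorname{rank}(sf+tg)\ge n-2\qquad\text{for all }(s,t)\ne(0,0),
\]
and, when $n$ is even, some $sf+tg$ has rank $n$. For all such pairs we obtain
the Betti numbers of the nilpotent Lie algebra defined by $f$ and $g$. With one
quadric in place of two, this is the computation for the Heisenberg algebras
made in \cite{San}.

The method comes from the work of Jimbo, Miwa and Takeyama \cite{JMT} on form
factors of the restricted sine-Gordon model. At $q=\sqrt{-1}$, a Jordan-Wigner
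transformation turns $(\C^2)^{\otimes n}$ into an exterior algebra, and turns
divided powers of two Chevalley generators of $U_q(\slth)$ into multiplication
by explicit forms. The quotient by these forms is a $q$-analog of a space of
conformal coinvariants. In \cite{JMT} its size is found by two opposite
estimates, and the one from below is obtained by specialization from generic
$q$.

Our starting point is that the two quadrics which arise in this way,
\begin{equation}\label{eq:family}
\theta_2=\sum_{i<j}x_ix_j,\qquad
\eta_2=\sum_{i<j}(-1)^{i+j}z_iz_j\,x_ix_j,
\end{equation}
only look special. As the spectral parameters $z_1,\dots,z_n$ vary, they sweep
out a dense set of pairs up to a linear change of variables. A lower bound for
this family is therefore a lower bound for all pairs. For even $n$ one could
also diagonalize a generic pair and reduce to commutative problems. For odd $n$
a generic pair is indecomposable, and the quantum group treats both parities at
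once.

For $a=1$, the lower bound along this family is, after one variable is
eliminated, the one proved in \cite{JMT} by means of Kashiwara's global bases
\cite{Kas}. We give a direct proof for all $a,b$, using the $q$-vertex operators
of \cite{FR,DJO}, and we include the little that is needed about them. The upper
bound is an induction on the number of variables, which extends the bound of
\cite{CLN}. The description of the non-generic pairs is the only place where we
quote a theorem of \cite{JMT}.

The text is arranged as follows. Section \ref{sec:formulation} states the main
result, Theorem \ref{thm:main}, and reduces it to two estimates. These are
proved in Sections \ref{sec:above} and \ref{sec:below}. Section
\ref{sec:regular} contains the criterion for genericity (Theorem
\ref{thm:regular}) and the Betti numbers. Appendix \ref{app:U} fixes notation
for $U_q(\slth)$ and proves two lemmas on intertwiners. Appendix \ref{app:JW}
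carries out the Jordan-Wigner transformation, and Appendix \ref{app:pairs}
recalls the normal form of a pair of quadrics.

\section{Quotients by two quadrics}\label{sec:formulation}

In this section and the next, $\Lambda_n$ is the exterior algebra over an
infinite field $\F$. A property holds for generic data if it holds on a
non-empty Zariski open set. We always write $m=n-2l$.

\subsection{Divided powers}
For $f=\sum_{i<j}f_{ij}x_ix_j$ and $s\ge0$ put
\[
f^{(s)}=\sum_{\#S=2s}\Pf\bigl((f_{ij})_{i,j\in S}\bigr)\,x_S .
\]
This operation commutes with linear changes of variables. We have
$s!\,f^{(s)}=f^s$ and $(f+g)^{(s)}=\sum_jf^{(j)}g^{(s-j)}$. If $f$ is a product
of two linear forms, then $f^{(s)}=0$ for $s\ge2$.

\begin{dfn}\label{def:ideal}
For $u\in\Lambda_n^1$, $f\in\Lambda_n^2$ and $A\ge0$, let $I_A(u,f)$ be the ideal
generated by
\[
f^{(s)}\quad(2s\ge A),\qquad uf^{(s)}\quad(2s+1\ge A).
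\]
\end{dfn}

Thus $I_0(u,f)=\Lambda_n$. The ideal $I_{2a}(u,f)$ does not depend on $u$, and we
denote it by $I_{2a}(f)$. In characteristic zero $I_{2a}(f)=(f^a)$. The ideals
with odd index will serve only as intermediate steps in an induction.

\subsection{Restricted paths}
For $A,B\ge0$, let $\Pc_{n,l}(A,B)$ be the set of $l$-element subsets of
$\{1,\dots,n\}$ whose heights \eqref{eq:height} satisfy
\[
-A<h_j<m+B\qquad(0\le j\le n).
\]
Looking at the two end points, we see that this set is empty unless $A,B\ge1$
and $m>-\min(A,B)$. If $n\ge1$, $B\ge1$ and $m>-A$, then removal of the last step
gives
\begin{equation}\label{eq:pathrec}
\Pc_{n,l}(A,B)=\Pc_{n-1,l}(A,B+1)\sqcup
\bigl\{S\cup\{n\}\bigm| S\in\Pc_{n-1,l-1}(A,B-1)\bigr\}.
\end{equation}

The conjecture of \cite{CLN} is phrased in terms of paths with $n+2$ steps
$(\pm1,1)$, which join the lower left corner of a rectangle of width $n+2-2l$ to
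the upper right corner and stay inside the rectangle. The first and the last step
of such a path are forced. Deleting them, we get a bijection with
$\Pc_{n,l}(2,2)$.

\subsection{The two estimates}

\begin{thm}\label{thm:main}
Let $a,b\ge1$. For generic $f,g\in\Lambda_n^2$, the monomials $x_S$ with
$S\in\Pc_{n,l}(2a,2b)$ form a basis of the degree $l$ part of
$\Lambda_n/\bigl(I_{2a}(f)+I_{2b}(g)\bigr)$.
\end{thm}

The theorem is the combination of the next two propositions.

\begin{prop}\label{prop:above}
Let $A,B\ge0$. For generic $(u,f,w,g)$, the monomials $x_S$ with
$S\in\Pc_{n,l}(A,B)$ span the degree $l$ part of
$\Lambda_n/\bigl(I_A(u,f)+I_B(w,g)\bigr)$.
\end{prop}

\begin{prop}\label{prop:below}
Let $a,b\ge1$. For all $f,g\in\Lambda_n^2$ we have
\[
\dim\Bigl(\Lambda_n/\bigl(I_{2a}(f)+I_{2b}(g)\bigr)\Bigr)_l\ge\#\Pc_{n,l}(2a,2b).
\]
\end{prop}

Formula \eqref{eq:main} follows from the theorem. Indeed, for $m>-2\min(a,b)$
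the reflection principle gives
\[
\#\Pc_{n,l}(2a,2b)=\sum_{j\in\Z}\left\{\binom{n}{l+jr}-\binom{n}{l-2a+jr}\right\}.
\]
For $j\ge1$ the two binomial coefficients are equal to
$\binom{n}{l-2a-2b-(j-1)r}$ and $\binom{n}{l-2b-(j-1)r}$, because
$n-l-r=l-2a-2b$. Combining the terms with indices $-j$ and $j+1$, we obtain
$\kappa(l-jr)$ for each $j\ge0$.

\section{Estimate from above}\label{sec:above}

For a datum $\gamma=(u,f,w,g)$ in $n$ variables, put
\[
Q_\gamma(A,B)=\Lambda_n/\bigl(I_A(u,f)+I_B(w,g)\bigr).
\]
Let $d_{n,l}(A,B)$ be the minimum of $\dim Q_\gamma(A,B)_l$ over all $\gamma$. It
is attained for generic $\gamma$, and it is symmetric in $A$ and $B$. The
condition that a given set of monomials spans $Q_\gamma(A,B)_l$ is open in
$\gamma$. Hence it is enough to verify such a condition for one datum.

\subsection{Adding one variable}

\begin{lem}\label{lem:step}
Let $n\ge1$ and $B\ge1$, and let $\gamma=(u,f,w,g)$ be a datum in
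$x_1,\dots,x_{n-1}$. There is a datum $\tilde\gamma$ in $x_1,\dots,x_n$ with the
following property. If $\Bc_+\subset\Lambda_{n-1}^l$ spans $Q_\gamma(A,B+1)_l$ and
$\Bc_-\subset\Lambda_{n-1}^{l-1}$ spans $Q_\gamma(A,B-1)_{l-1}$, then
$\Bc_+\cup x_n\Bc_-$ spans $Q_{\tilde\gamma}(A,B)_l$.
\end{lem}

\begin{proof}
We take $\tilde\gamma=(u,f,\tilde w,\tilde g)$, where
\[
(\tilde w,\tilde g)=
\begin{cases}
(0,\ g+x_nw)&\text{if $B$ is even},\\
(x_n,\ g)&\text{if $B$ is odd}.
\end{cases}
\]
Let $J\subset\Lambda_n$ be the ideal defining $Q_{\tilde\gamma}(A,B)$, and let
$J_\pm\subset\Lambda_{n-1}$ be the ideals defining $Q_\gamma(A,B\pm1)$. We claim
that
\begin{equation}\label{eq:incl}
J_+\subset J,\qquad x_nJ_-\subset J+\Lambda_{n-1}.
\end{equation}
Both right hand sides are $\Lambda_{n-1}$-modules, so it suffices to check the
generators. Those of $I_A(u,f)$ lie in $J$.

Suppose that $B=2b+1$. Then $J$ contains $g^{(s)}$ for $s\ge b+1$ and
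$x_ng^{(s)}$ for $s\ge b$, which is \eqref{eq:incl}.

Suppose that $B=2b$. Then $J$ contains
$\tilde g^{(s)}=g^{(s)}+x_nwg^{(s-1)}$ for $s\ge b$. Therefore it contains
\[
wg^{(s)}=w\tilde g^{(s)}\quad(s\ge b),\qquad
g^{(s)}=\tilde g^{(s)}-x_nwg^{(s-1)}\quad(s\ge b+1),
\]
and this is the first inclusion. The second one follows from
\[
x_ng^{(s)}=x_n\tilde g^{(s)}\quad(s\ge b),\qquad
x_nwg^{(s)}=\tilde g^{(s+1)}-g^{(s+1)}\quad(s\ge b-1).
\]

Now $\Lambda_n^l=\Lambda_{n-1}^l\oplus x_n\Lambda_{n-1}^{l-1}$. By the second
inclusion in \eqref{eq:incl}, the second summand is spanned by $x_n\Bc_-$ modulo
$J+\Lambda_{n-1}^l$. By the first inclusion, $\Lambda_{n-1}^l$ is spanned by
$\Bc_+$ modulo $J$.
\end{proof}

\begin{lem}\label{lem:wall}
If $m\le-A$, then $d_{n,l}(A,B)=0$.
\end{lem}

\begin{proof}
This is clear for $A=0$, so let $A\ge1$. If $n=0$, then $l>0$ and
$\Lambda_0^l=0$. If $n\ge1$, we apply Lemma \ref{lem:step} to a generic $\gamma$,
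with the roles of $A$ and $B$ exchanged. This gives
\[
d_{n,l}(A,B)\le d_{n-1,l}(A+1,B)+d_{n-1,l-1}(A-1,B).
\]
Since $m-1\le-(A+1)$ and $m+1\le-(A-1)$, both terms vanish by induction on $n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:above}}
If $A=0$ or $B=0$, the quotient is zero. If $m\le-A$, its degree $l$ part is zero
for generic data by Lemma \ref{lem:wall}. So we assume that $A,B\ge1$ and
$m>-A$, and argue by induction on $n$. For $n=0$ only the degree $l=0$ occurs,
and $\Pc_{0,0}(A,B)=\{\emptyset\}$. For $n\ge1$, choose a datum $\gamma$ in $n-1$
variables for which the proposition holds both for $(A,B+1)$ in degree $l$ and
for $(A,B-1)$ in degree $l-1$. By Lemma \ref{lem:step} and \eqref{eq:pathrec},
the monomials indexed by $\Pc_{n,l}(A,B)$ span $Q_{\tilde\gamma}(A,B)_l$. The same
is then true for generic data. \qed

\section{Estimate from below}\label{sec:below}

\subsection{A family of pairs}
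We work over $\C$. For $z=(z_1,\dots,z_n)\in\C^n$ put
\begin{equation}\label{eq:thetaeta}
\theta_s=\sum_{\#S=s}x_S,\qquad
\eta_s=\sum_{\#S=s}\Bigl(\prod_{i\in S}(-1)^iz_i\Bigr)x_S .
\end{equation}
The Pfaffian of a matrix whose entries above the diagonal all equal $1$ is $1$.
It follows that
\begin{equation}\label{eq:powers}
\theta_2^{(s)}=\theta_{2s},\quad\theta_1\theta_{2s}=\theta_{2s+1},\qquad
\eta_2^{(s)}=\eta_{2s},\quad\eta_1\eta_{2s}=\eta_{2s+1}.
\end{equation}

\begin{prop}\label{prop:special}
For all $A,B\ge1$ and $z\in\C^n$ we have
\[
\dim\bigl(\Lambda_n/(\theta_A,\eta_B)\bigr)_l\ge\#\Pc_{n,l}(A,B).
\]
\end{prop}

\begin{prop}\label{prop:dense}
The pairs which are $GL_n(\C)$-equivalent to $(\theta_2,\eta_2)$ for some $z$ form
a Zariski dense subset of $\Lambda_n^2\times\Lambda_n^2$.
\end{prop}

We first deduce Proposition \ref{prop:below}. The degree $l$ part of
$I_{2a}(f)+I_{2b}(g)$ is the image of a matrix with $\binom nl$ rows, whose
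entries are polynomials over $\Z$ in the coefficients of $f$ and $g$. Consider its
minors of size $\binom nl-\#\Pc_{n,l}(2a,2b)+1$. Over $\C$ the ideal is generated
by $f^{(a)}$ and $g^{(b)}$. So, by \eqref{eq:powers} and Proposition
\ref{prop:special}, these minors vanish at every complex pair equivalent to some
$(\theta_2,\eta_2)$. By Proposition \ref{prop:dense} they are zero as polynomials
over $\Z$. Hence they vanish at every pair over every field, which is Proposition
\ref{prop:below}.

\subsection{Coinvariants at generic $q$}\label{subsec:generic}
We use the algebra $U=U_q(\slth)$ over $\K=\C(q)$ and the module $V_z$ described
in Appendix \ref{app:U}. Put
\[
R=\K[z_1^{\pm1},\dots,z_n^{\pm1}],\qquad
Y=V_z^{\otimes n}=(\C^2)^{\otimes n}\otimes R .
\]
The action of $U$ on $Y$ is $R$-linear. Let $v_S\in(\C^2)^{\otimes n}$ be the
tensor with $v_-$ at the positions in $S$ and $v_+$ elsewhere. Let $Y^l$ be the
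free $R$-module spanned by the $v_S$ with $\#S=l$. On $Y^l$ we have $K_1=q^m$ and
$K_0=q^{-m}$. Both $F_1$ and $E_0$ map $Y^l$ to $Y^{l+1}$.

\begin{prop}\label{prop:generic}
The vectors $v_S$ with $S\in\Pc_{n,l}(A,B)$ are linearly independent over $R$ in
$Y^l/\bigl(F_1^AY^{l-A}+E_0^BY^{l-B}\bigr)$.
\end{prop}

\begin{proof}
We may assume that $\Pc_{n,l}(A,B)$ is not empty. Then the weight
\[
\lambda=(m+B-1)\varpi_0+(A-1)\varpi_1
\]
is dominant. First we show that
\begin{equation}\label{eq:EtoF}
F_1^AY^{l-A}+E_0^BY^{l-B}\subset Y':=F_1^{\lambda_1+1}Y+F_0^{\lambda_0+1}Y.
\end{equation}
Only the second summand needs an argument. Decompose $Y$ into finite dimensional
simple modules for the subalgebra generated by $E_0,F_0,K_0^{\pm1}$. Suppose that
a summand of highest weight $d$ contains a non-zero vector of weight $-m$ in the
image of $E_0^B$. Then $d\ge m+2B$. The vector is obtained from a highest weight
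vector by applying $F_0$ exactly $(d+m)/2\ge m+B$ times. This proves
\eqref{eq:EtoF}.

For $\mathbf j=(j_1,\dots,j_n)\in\Z^n$ put
$v_{\mathbf j}=v_{j_1}\otimes\dots\otimes v_{j_n}$, with $v_j\in V_z$ as in
\eqref{eq:vj}. Call $\mathbf j$ admissible if the set $S=\{s\mid j_s\text{ is odd}\}$
belongs to $\Pc_{n,l}(A,B)$. The admissible $v_{\mathbf j}$ are exactly the products
of the $v_S$ in the statement with Laurent monomials in $z_1,\dots,z_n$. So it
suffices to prove that they are linearly independent over $\K$ modulo $Y'$. For
each admissible $\mathbf j$ we construct a $\K$-linear functional
$\varphi_{\mathbf j}$ on $Y$ such that
\begin{equation}\label{eq:phi}
\varphi_{\mathbf j}(Y')=0,\qquad\varphi_{\mathbf j}(v_{\mathbf j})=1,\qquad
\varphi_{\mathbf j}(v_{\mathbf j'})=0\quad\text{if }\mathbf j'<\mathbf j
\end{equation}
in the lexicographic order. This is enough: given a non-trivial linear
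combination of admissible vectors, apply $\varphi_{\mathbf j}$ for the largest
$\mathbf j$ which occurs.

Put $\lambda^s=\lambda+\wt v_{j_1}+\dots+\wt v_{j_s}$ for $0\le s\le n$. In terms of
the heights of $S$,
\[
\lambda^s_1=A-1+h_s,\qquad\lambda^s_0=m+B-1-h_s .
\]
Thus admissibility says that all $\lambda^s$ are dominant.

Fix $s\ge1$. On $V_z$ we have $F_i^2=0$, and $F_iV_z$ is spanned by the $v_j$ with
$(\wt v_j)_i=-1$. If $(\wt v_{j_s})_i=-1$, then $\lambda^{s-1}_i\ge1$, because
$\lambda^s$ is dominant. Hence the coordinate functional of $v_{j_s}$ vanishes on
$F_i^{\lambda^{s-1}_i+1}V_z$ for $i=0,1$. By Lemma \ref{lem:coinv}, it defines a
functional on $X=L(\lambda^{s-1})\otimes V_z$ which is supported in weight
$\lambda^s$, vanishes on $F_0X+F_1X$, and takes the value $1$ on
$\ket{\lambda^{s-1}}\otimes v_{j_s}$. By Lemma \ref{lem:lift} we obtain a weight
preserving $U$-linear map
\[
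\Psi_s:L(\lambda^{s-1})\otimes V_z\longrightarrow L(\lambda^s),\qquad
\Psi_s\bigl(\ket{\lambda^{s-1}}\otimes v_{j_s}\bigr)=\ket{\lambda^s}.
\]
For $j<j_s$ the weight of $\ket{\lambda^{s-1}}\otimes v_j$ is strictly higher than
$\lambda^s$. Therefore
\begin{equation}\label{eq:triangular}
\Psi_s\bigl(\ket{\lambda^{s-1}}\otimes v_j\bigr)=0\qquad(j<j_s).
\end{equation}

Applying $\Psi_1,\dots,\Psi_n$ in turn, we get a $U$-linear map
$\Psi:L(\lambda)\otimes Y\to L(\lambda^n)$. Let $\varphi_{\mathbf j}(y)$ be the
coefficient of $\ket{\lambda^n}$ in $\Psi(\ket\lambda\otimes y)$. If $y\in Y'$,
then $\ket\lambda\otimes y$ lies in $\sum_iF_i(L(\lambda)\otimes Y)$ by Lemma
\ref{lem:coinv}, so $\varphi_{\mathbf j}(y)=0$. The second condition in
\eqref{eq:phi} holds by construction. The third follows from
\eqref{eq:triangular}, applied at the first position where $\mathbf j'$ and
$\mathbf j$ differ.
\end{proof}

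\subsection{Proof of Proposition \ref{prop:special}}
By \eqref{eq:divided}, the matrix of
\[
\bigl(F_1^{(A)},E_0^{(B)}\bigr):Y^{l-A}\oplus Y^{l-B}\longrightarrow Y^l
\]
in the bases $\{v_S\}$ has entries in $\C[q^{\pm1},z_1,\dots,z_n]$. By Proposition
\ref{prop:generic} its rank is at most $\binom nl-\#\Pc_{n,l}(A,B)$. The rank does
not increase when we put $q=\sqrt{-1}$ and give complex values to the $z_i$. By
Lemma \ref{lem:JW}, the cokernel of the specialized matrix is
$\bigl(\Lambda_n/(\theta_A,\eta_B)\bigr)_l$. \qed

\subsection{Proof of Proposition \ref{prop:dense}}\label{subsec:dense}
Let $e_s$ be the elementary symmetric polynomials in $z_1,\dots,z_n$, and put
\[
P(t)=\sum_je_{2j}\,t^j,\qquad O(t)=\sum_je_{2j+1}\,t^j .
\]
The numbers $e_1,\dots,e_n$ can be prescribed arbitrarily. Write
$\omega=x_1\cdots x_n$. If $\#S=s$ and $S^c$ is the complement of $S$, then
$x_Sx_{S^c}=(-1)^{\sum_{i\in S}i-s(s+1)/2}\omega$. Hence
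\[
\eta_s\theta_{n-s}=(-1)^{s(s+1)/2}e_s\,\omega .
\]
Together with \eqref{eq:powers}, this gives
\begin{align}
(\theta_2+t\eta_2)^{(p)}&=P(-t)\,\omega&&(n=2p),\label{eq:even}\\
\theta_1(\theta_2+t\eta_2)^{(p)}&=P(-t)\,\omega&&(n=2p+1),\label{eq:odd1}\\
\eta_1(\theta_2+t\eta_2)^{(p)}&=-O(-t)\,\omega&&(n=2p+1).\label{eq:odd2}
\end{align}

Let $n=2p$. For a generic pair, $f$ has rank $n$, and the polynomial
$\Pf(f+tg)/\Pf(f)$ has $p$ distinct roots. Choose $z$ so that this polynomial is
$P(-t)$. By \eqref{eq:even} and Lemma \ref{lem:normal} (ii), the pair $(f,g)$ is
equivalent to $(\theta_2,\eta_2)$.

Let $n=2p+1$. Choose $z$ so that $e_n\ne0$ and $P,O$ are coprime. By
\eqref{eq:odd1} and \eqref{eq:odd2}, the form $\theta_2+t\eta_2$ has rank $2p$ for
all $t\in\C$. So does $\eta_2$, since no $z_i$ is zero. By Lemma \ref{lem:normal}
(i), the orbit of $(\theta_2,\eta_2)$ is open. \qed

\medskip
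This completes the proof of Theorem \ref{thm:main}.

\section{Regular pairs}\label{sec:regular}

In this section the ground field is $\C$, and we put
$c_{n,l}=\#\Pc_{n,l}(2,2)$.

\begin{dfn}\label{def:regular}
A pair $f,g\in\Lambda_n^2$ is \emph{regular} if $sf+tg$ has rank at least $n-2$
for all $(s,t)\ne(0,0)$, and has rank at least $n-1$ for some $(s,t)$.
\end{dfn}

Regular pairs form a non-empty open set.

\begin{thm}\label{thm:regular}
We have $\dim\bigl(\Lambda_n/(f,g)\bigr)_l=c_{n,l}$ for all $l$ if and only if the
pair $(f,g)$ is regular.
\end{thm}

\subsection{Sufficiency}
We need the following form of the main theorem of \cite{JMT}.

\begin{thm}[\cite{JMT}]\label{thm:JMT}
Let $0\le2l\le N$. The dimension of
$\bigl(\Lambda_N/(\theta_1,\theta_2,\eta_2)\bigr)_l$ is the same for all
$z\in\C^N$ such that $\prod_iz_i\prod_{i<j}(z_i+z_j)\ne0$.
\end{thm}

Here is the translation, with the numbering of the arXiv version of \cite{JMT}.
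By Theorem 5.4 there, the module
$M^{(r)}_{N,l}$ is free over the ring of symmetric polynomials in $z$. For
$r=N-2l+3$, it is the part of weight $l$ in the quotient of an algebra $W_N$ by
three elements $\Sigma_1,\Sigma_2,\Gamma_2$. At a point $z$ as above, the fiber of
$W_N$ is the exterior algebra on $\psi_1,\dots,\psi_N$ (Corollaries 3.17 and
3.21). If we put $\psi_i=(-1)^ix_i$, the three elements become non-zero multiples
of $\theta_1,\theta_2,\eta_2$ (Propositions 3.3 and 3.5, and Section 5.5).

By Theorem \ref{thm:main}, it is enough to show that all regular pairs give the
same Hilbert series. For odd $n$ they form one orbit, by Lemma \ref{lem:normal}
(i). So let $n=2p$ and $N=n+1$, and let $(f,g)$ be regular. The action of $GL_2$
on pairs preserves both the ideal and regularity, so we may assume that $f$ has
rank $n$. Then the quotient vanishes in degrees $l>p$, by the hard Lefschetz
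theorem.

Choose $z\in\C^N$ so that $P(-t)=\Pf(f+tg)/\Pf(f)$, and so that $O$ has degree $p$
and is coprime to $P$. Then no $z_i$ is zero. Since
\[
\prod_{i=1}^N(1+z_it)=P(t^2)+t\,O(t^2),
\]
a relation $z_i+z_j=0$ would produce a common root of $P$ and $O$. Thus Theorem
\ref{thm:JMT} applies to $z$.

As in Section \ref{subsec:dense}, every $s\theta_2+t\eta_2$ with
$(s,t)\ne(0,0)$ has rank $n$. Its image in $\Lambda_N/(\theta_1)\simeq\Lambda_n$
therefore has rank at least $n-2$. By \eqref{eq:odd1}, the Pfaffian of the image
of $\theta_2+t\eta_2$ is a non-zero multiple of $P(-t)$. So the image of
$(\theta_2,\eta_2)$ is a regular pair, and it is equivalent to $(f,g)$ by Lemma
\ref{lem:normal} (ii). We conclude that
\[
\Lambda_n/(f,g)\simeq\Lambda_N/(\theta_1,\theta_2,\eta_2).
\]
By Theorem \ref{thm:JMT}, the dimensions in degrees $l\le p$ do not depend on the
pair. \qed

\subsection{Necessity}
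Counting paths in narrow strips, we find
\[
c_{2p,p}=2^p,\qquad c_{2p,p+1}=0,\qquad c_{2p+1,p+1}=1,\qquad c_{2p+1,p+2}=0.
\]
Call a quotient space of $\Lambda_n^1$ \emph{null} if $f$ and $g$ map to zero in
its exterior algebra. A null quotient of dimension $l$ gives a non-zero linear
functional on $\bigl(\Lambda_n/(f,g)\bigr)_l$, and functionals coming from two
different quotients are not proportional. We use the blocks of Appendix
\ref{app:pairs}. A Kronecker block in $2k+1$ variables has a null quotient of
dimension $k+1$, obtained by putting all $\xi_i=0$. A Jordan block in $2k$
variables has two null quotients of dimension $k$, obtained by putting all
$\xi_i=0$ or all $\xi_i'=0$.

Suppose that $(f,g)$ is not regular. There are three cases.

\smallskip
\emph{Case 1: there are at least two Kronecker blocks.} Then there is a null
quotient of dimension $p+1$ if $n=2p$, and of dimension $p+2$ if $n=2p+1$. In this
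degree $c_{n,l}=0$.

\smallskip
\emph{Case 2: there are exactly one Kronecker block and at least one Jordan
block.} Then $n=2p+1$, and there are two null quotients of dimension $p+1$. But
$c_{n,p+1}=1$.

\smallskip
\emph{Case 3: all blocks are Jordan blocks, and two have the same eigenvalue.}
Then $n=2p$. After acting by $GL_2$ we may write
\[
f=\sum_{i=1}^p\xi_i\xi_i',\qquad g=\sum_{i,j=1}^pT_{ij}\,\xi_i\xi_j',
\]
where the matrix $T$ has an eigenspace of dimension at least $2$. Such a matrix is
a limit of diagonalizable matrices with a repeated eigenvalue. Since the dimension
of the quotient can only go up in a limit, we may assume that $T$ is diagonal and
$T_{11}=T_{22}$. Then $\Lambda_n/(f,g)$ surjects onto
\[
\Lambda_n/\bigl(\xi_1\xi_1'+\xi_2\xi_2',\ \xi_3\xi_3',\ \dots,\ \xi_p\xi_p'\bigr),
\]
whose degree $p$ part has dimension $5\cdot2^{p-2}>c_{n,p}$.

\smallskip
This proves Theorem \ref{thm:regular}. \qed

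\subsection{Betti numbers}
A pair $(f,g)$ defines a nilpotent Lie algebra $\mathfrak n(f,g)$ of dimension
$n+2$. Its cochain complex is obtained from $\Lambda_n$ by adjoining two odd
generators $\zeta_1,\zeta_2$ of degree one, with $dx_i=0$, $d\zeta_1=f$ and
$d\zeta_2=g$. Every two-step nilpotent Lie algebra with a two-dimensional derived
algebra has this form. We put $c_{n,l}=0$ unless $0\le l\le n$.

\begin{cor}\label{cor:betti}
If $(f,g)$ is regular, then
\begin{align*}
\dim H^i\bigl(\mathfrak n(f,g)\bigr)={}&c_{n,i}+c_{n,i+1}+c_{n,n-i+2}+c_{n,n-i+3}\\
&-\binom n{i+1}+2\binom n{i-1}-\binom n{i-3}.
\end{align*}
\end{cor}

\begin{proof}
The cochain complex is the direct sum of the complexes
\[
0\longrightarrow\Lambda_n^{l-2}\zeta_1\zeta_2\longrightarrow
\Lambda_n^l\zeta_1\oplus\Lambda_n^l\zeta_2\longrightarrow\Lambda_n^{l+2}
\longrightarrow0,
\]
placed in degrees $l,l+1,l+2$. By Theorem \ref{thm:regular}, the cohomology on the
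right has dimension $c_{n,l+2}$. The cohomology on the left is the annihilator of
$f$ and $g$ in $\Lambda_n^{l-2}$. It is dual to
$\bigl(\Lambda_n/(f,g)\bigr)_{n-l+2}$, so it has dimension $c_{n,n-l+2}$. The Euler
characteristic determines the cohomology in the middle. Now add the contributions
of $l=i-2$, $i-1$ and $i$.
\end{proof}

\appendix

\section{The quantum affine algebra and its intertwiners}\label{app:U}

Let $U=U_q(\slth)$ be the quantized enveloping algebra over $\K=\C(q)$, with
Chevalley generators $E_i,F_i,K_i^{\pm1}$ $(i=0,1)$ and coproduct
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\quad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\quad
\Delta(K_i)=K_i\otimes K_i .
\]
Divided powers are defined by $X^{(s)}=X^s/([1][2]\cdots[s])$, where
$[j]=(q^j-q^{-j})/(q-q^{-1})$. Let $U^-$ be the subalgebra generated by $F_0,F_1$.

All modules are graded by the lattice $\Z\varpi_0\oplus\Z\varpi_1\oplus\Z\delta$.
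We write $\mu_i$ for the coefficient of $\varpi_i$ in a weight $\mu$, and $K_i$
acts on the weight space $\mu$ by $q^{\mu_i}$. The simple roots are
$\alpha_1=2\varpi_1-2\varpi_0$ and $\alpha_0=\delta-\alpha_1$.

We use the following standard facts \cite{Lu}. An integrable module is a direct
sum of finite dimensional simple modules for the subalgebra generated by
$E_i,F_i,K_i^{\pm1}$, for each $i$. Tensor products of integrable modules are
integrable. If $\lambda$ is dominant, the simple module $L(\lambda)$ with highest
weight vector $\ket\lambda$ is integrable, it has finite dimensional weight spaces,
and
\begin{equation}\label{eq:L}
L(\lambda)=U^-\big/\bigl(U^-F_0^{\lambda_0+1}+U^-F_1^{\lambda_1+1}\bigr).
\end{equation}

Let $v_+,v_-$ be a basis of $\C^2$. Define operators by
$\sigma^\pm v_\mp=v_\pm$, $\sigma^\pm v_\pm=0$ and $\tau v_\pm=q^{\pm1}v_\pm$. The
space $V_z=\C^2\otimes\K[z^{\pm1}]$ is an integrable $U$-module, with
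\[
E_1=\sigma^+,\quad F_1=\sigma^-,\quad K_1=\tau,\qquad
E_0=z\sigma^-,\quad F_0=z^{-1}\sigma^+,\quad K_0=\tau^{-1},
\]
and $\wt(z^jv_\pm)=\pm(\varpi_1-\varpi_0)+j\delta$. We number its basis by
\begin{equation}\label{eq:vj}
v_{2j}=z^{-j}v_+,\qquad v_{2j+1}=z^{-j}v_-\qquad(j\in\Z).
\end{equation}
Then $\wt v_j-\wt v_{j+1}$ is a simple root for every $j$.

The next two lemmas give the existence of $q$-vertex operators \cite{FR,DJO}, in
the form used in Section \ref{subsec:generic}.

\begin{lem}\label{lem:coinv}
Let $\lambda$ be dominant, and let $Y$ be a $U$-module. The map
$y\mapsto\ket\lambda\otimes y$ induces an isomorphism
\[
Y\Big/\sum_iF_i^{\lambda_i+1}Y\ \simeq\
\bigl(L(\lambda)\otimes Y\bigr)\Big/\sum_iF_i\bigl(L(\lambda)\otimes Y\bigr).
\]
\end{lem}

\begin{proof}
The right hand side is the quotient of $L(\lambda)\otimes Y$ by the relations
$F_ix\otimes y=-x\otimes F_iK_iy$. The antipode sends $F_i$ to $-F_iK_i$, and
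makes $Y$ a right $U^-$-module. So the quotient is $Y\otimes_{U^-}L(\lambda)$. By
\eqref{eq:L} this is $Y/\sum_i(F_iK_i)^{\lambda_i+1}Y$, which is the left hand
side.
\end{proof}

\begin{lem}\label{lem:lift}
Let $X$ be an integrable module, and let $\mu$ be dominant. Let $\chi$ be a linear
functional on $X$ which is supported on $X_\mu$ and vanishes on $F_0X+F_1X$. Then
there is a weight preserving $U$-linear map $\Psi:X\to L(\mu)$ such that
$\Psi(x)=\chi(x)\ket\mu$ for $x\in X_\mu$.
\end{lem}

\begin{proof}
Let $U$ act on the graded dual $X^\vee$ through the anti-automorphism which
exchanges $E_i$ with $F_i$ and fixes $K_i$. Then $\chi$ has weight $\mu$, and
$E_i\chi=0$.

We show that $F_i^{\mu_i+1}\chi=0$. Let $x$ have weight $\mu-(\mu_i+1)\alpha_i$, so
that $K_ix=q^{-\mu_i-2}x$. For the subalgebra generated by $E_i,F_i,K_i^{\pm1}$,
the vector $x$ lies in a sum of simple modules of highest weight at least
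$\mu_i+2$. Hence $E_i^{\mu_i+1}x\in F_iX$, and $\chi(E_i^{\mu_i+1}x)=0$.

By \eqref{eq:L} there is a $U$-linear map $L(\mu)\to X^\vee$ which sends
$\ket\mu$ to $\chi$. Its transpose restricts to a map $X\to L(\mu)^\vee$. The
module $L(\mu)^\vee$ is simple of highest weight $\mu$, so it is isomorphic to
$L(\mu)$.
\end{proof}

\section{The Jordan-Wigner transformation}\label{app:JW}

This appendix follows the fermionic realization in \cite{JMT}. We need it only for
the generators $F_1$ and $E_0$. On $V_z^{\otimes n}$ we have
$F_1=\sum_iy_i$ and $E_0=\sum_iz_i\tilde y_i$, where
\[
y_i=\sigma_i^-\tau_{i+1}^{-1}\cdots\tau_n^{-1},\qquad
\tilde y_i=\tau_1^{-1}\cdots\tau_{i-1}^{-1}\sigma_i^- ,
\]
and a subscript indicates the tensor factor. From
$\tau^{-1}\sigma^-=q^2\sigma^-\tau^{-1}$ we get
\[
y_i^2=\tilde y_i^2=0,\qquad y_iy_j=q^2y_jy_i,\qquad
\tilde y_i\tilde y_j=q^{-2}\tilde y_j\tilde y_i\qquad(i<j).
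\]
Let $y_S$, $\tilde y_S$ and $z_S$ denote the products over $S$ in increasing order.
Summing over the orderings of $S$, we obtain
\begin{equation}\label{eq:divided}
F_1^{(s)}=q^{-s(s-1)/2}\sum_{\#S=s}y_S,\qquad
E_0^{(s)}=q^{s(s-1)/2}\sum_{\#S=s}z_S\,\tilde y_S .
\end{equation}

\begin{lem}\label{lem:JW}
Let $q=\sqrt{-1}$ and $z\in\C^n$. The map $x_S\mapsto y_S\,v_+^{\otimes n}$ is a
linear isomorphism $\Lambda_n\to(\C^2)^{\otimes n}$. On each $\Lambda_n^l$, the
operators \eqref{eq:divided} become non-zero scalar multiples of left
multiplication by $\theta_s$ and by $\eta_s$, respectively.
\end{lem}

\begin{proof}
The vector $y_Sv_+^{\otimes n}$ is a non-zero multiple of $v_S$, so the map is
bijective. At $q=\sqrt{-1}$ the $y_i$ anticommute, so $y_i$ becomes left
multiplication by $x_i$. This proves the assertion about $F_1^{(s)}$. Since
$\tau=-\tau^{-1}$ and $\sigma^-\tau=q\sigma^-$, we have
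\[
\tilde y_iK_1=q\,\sigma_i^-\tau_{i+1}\cdots\tau_n=q(-1)^{n-i}y_i .
\]
The operator $K_1$ is a non-zero scalar in each degree. So on $\Lambda_n^l$ we have
$\tilde y_S=c\prod_{i\in S}(-1)^i\,y_S$, where $c\ne0$ depends only on $n$, $l$
and $\#S$. The assertion about $E_0^{(s)}$ follows.
\end{proof}

\section{Normal form of a pair of quadrics}\label{app:pairs}

By the classification of pencils of alternating matrices (see \cite{Th}), every
pair $f,g\in\Lambda_n^2$ over $\C$ is $GL_n(\C)$-equivalent to a sum of pairs of
the following two kinds, in disjoint sets of variables.

A \emph{Kronecker block} in $2k+1$ variables $(k\ge0)$ is
\[
f=\sum_{i=1}^k\xi_i\xi'_{i-1},\qquad g=\sum_{i=1}^k\xi_i\xi'_i .
\]
Here $sf+tg$ has corank $1$ for all $(s,t)\ne(0,0)$.

A \emph{Jordan block} in $2k$ variables $(k\ge1)$ with eigenvalue $\nu\in\C$ is
\[
f=\sum_{i=1}^k\xi_i\xi_i',\qquad g=\nu f+\sum_{i=1}^{k-1}\xi_i\xi'_{i+1}.
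\]
Here $\Pf(f+tg)/\Pf(f)=(1+\nu t)^k$. The form $g-\nu f$ has corank $2$, and the
members of the pencil at all other points of the projective line are
non-degenerate. The block with eigenvalue $\infty$ is obtained from the one with
$\nu=0$ by exchanging $f$ and $g$.

Coranks add up over the blocks. So a pair is regular in the sense of Definition
\ref{def:regular} exactly when it is a single Kronecker block, or a sum of Jordan
blocks with distinct eigenvalues. A pair for which $f$ has rank $n$ and
$\Pf(f+tg)$ has $n/2$ distinct roots is of the latter kind. We record two
consequences.

\begin{lem}\label{lem:normal}
{\rm(i)} Let $n$ be odd. The regular pairs are those for which $sf+tg$ has rank
$n-1$ for all $(s,t)\ne(0,0)$. They form a single $GL_n(\C)$-orbit, and this orbit
is Zariski open.

{\rm(ii)} Let $n$ be even. A regular pair in which $f$ has rank $n$ is determined,
up to $GL_n(\C)$-equivalence, by the polynomial $\Pf(f+tg)/\Pf(f)$.
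\end{lem}

\end{document}
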